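\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mm}{\mathcal M}
\newcommand{\ml}{\mathcal M_{\mathrm{loc}}}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[The bilinear spherical maximal function]{Sharp $L^p$-improving bounds for the bilinear spherical maximal function}
\author{Claude}
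\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we find all exponents $1<p_1,p_2\le\infty$ and $0<p\le\infty$, endpoints included, for which the fractional and the localized bilinear spherical maximal functions map $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$. The region is smaller than the known necessary conditions allowed. Up to its boundary, it also gives the range of sparse bounds for the bilinear spherical maximal function.
\end{abstract}

\maketitle

\section{Introduction}

The spherical maximal function
$$
\mathscr M(f)(x)=\sup_{t>0}\Big|\int_{\Sp^{n-1}}f(x-ty)\,d\sigma(y)\Big|,
$$
where $\sigma$ denotes surface measure, is bounded on $L^p(\R^n)$ exactly when $p>\frac n{n-1}$. This is due to Stein \cite{St} for $n\ge3$ and to Bourgain \cite{Bo86} for $n=2$. When $t$ is restricted to $[1,2]$ the operator improves integrability. Its $L^p\to L^q$ region was found by Schlag \cite{Sch} and Schlag and Sogge \cite{SS}; for the boundary see \cite{Lee}, \cite{LZ}. The same region governs the sparse bounds for $\mathscr M$ \cite{La}. For the related fractional maximal function see \cite{BCS}.

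The bilinear spherical averages and their maximal function,
$$
\A_t(f,g)(x)=\int_{\Sp^{2n-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\qquad \mm(f,g)=\sup_{t>0}|\A_t(f,g)|,
$$
go back to \cite{GGIPS}. For $n\ge8$, Barrionuevo, Grafakos, He, Honz\'ik and Oliveira \cite{BGHHO} proved that $\mm$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ in an open rhombus of the plane $\frac1p=\frac1{p_1}+\frac1{p_2}$. They also showed that $p>\frac n{2n-1}$ is necessary. After improvements in \cite{GHH} and \cite{HHY}, Jeong and Lee \cite{JL} proved that this condition is sufficient when $n\ge2$ and $p_1,p_2>1$. Vergara \cite{Ve} showed that the strong bounds fail when $p_1$ or $p_2$ equals $1$.

That plane contains only one face of the region of exponents attached to $\A_t$. The whole region is described by the fractional and the localized maximal functions
$$
\mm_\ga(f,g)=\sup_{t>0}t^\ga|\A_t(f,g)|,\qquad \ml(f,g)=\sup_{1\le t\le2}|\A_t(f,g)|.
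$$
Write $\Sigma=\frac1{p_1}+\frac1{p_2}$ and $p_*=\min(p_1,p_2)$. By dilation, a bound for $\mm_\ga$ requires $\ga=n(\Sigma-\frac1p)$, and $\ga$ will always have this value. Consider the conditions
\begin{align}
\Sigma&\le\tfrac{2n-1}n, \tag{C1}\\
\Sigma&\le1+\tfrac np, \tag{C2}\\
(n+1)\Sigma&\le2n+\tfrac{n-1}p, \tag{C3}\\
n\Sigma+\tfrac1{p_*}&\le2n-1+\tfrac np, \tag{C4}\\
4\Sigma+\tfrac1{p_*}&\le5+\tfrac5p\qquad\text{(imposed only if $n=2$).} \tag{C5}
\end{align}
Jeong and Lee \cite{JL} showed that (C1) and (C2) are necessary for $\ml$, and they proved boundedness for
$$
\tfrac1p\le\Sigma<\min\big\{\tfrac{2n-1}n,\ 1+\tfrac np,\ \tfrac1p+\tfrac{2(n-1)}n\big\}.
$$
Borges, Foster, Ou, Pipher and Zhou \cite{BFOPZ} derived sparse bounds for $\mm$ in this range. They also found the necessary condition (C3) and left its sufficiency open. Bhojak, Choudhary, Shrivastava and Shuin \cite{BCSS} enlarged the range for $\ml$, but a gap remained in every dimension; see the survey \cite{Bor}. Our main theorem closes this gap and decides the boundary cases as well.

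\begin{thm}\label{Main}
Let $n\ge2$, $1<p_1,p_2\le\infty$ and $0<p\le\infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\frac1p\le\Sigma$ and \textup{(C1)--(C5)} hold;
\item[(b)] $\ml$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$;
\item[(c)] $\mm_\ga$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^{p,\infty}(\R^n)$.
\end{enumerate}
Moreover, $\mm_\ga$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$ if and only if \textup{(a)} holds with strict inequality in \textup{(C1)}.
\end{thm}

The conditions (C4) and (C5) are new. They produce the vertices
$$
\big(\tfrac1{p_1},\tfrac1{p_2},\tfrac1p\big)=\big(\tfrac{n^2-n+2}{n^2+1},\tfrac{n^2-1}{n^2+1},\tfrac{n-1}{n^2+1}\big)
$$
and its mirror image for $n\ge3$, and $(\frac57,\frac57,\frac27)$, $(\frac58,\frac58,\frac18)$ for $n=2$. The strong bounds hold at these vertices too. For $\ga=0$ the last assertion of Theorem~\ref{Main} is the theorem of Jeong and Lee, which we use and do not reprove. On the critical line for $\ga=0$ we also determine all Lorentz space bounds (Proposition~\ref{Lor}).

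Theorem~\ref{Main} leads to the optimal sparse form of the bounds for $\mm$ itself. Write $\av f_{r,Q}=(|Q|^{-1}\int_Q|f|^r)^{1/r}$. A family of cubes is $\eta$-sparse if its members $Q$ contain pairwise disjoint sets of measure at least $\eta|Q|$. We say that $\mm$ has a $(p_1,p_2,p')$ sparse bound if there are $C,\eta>0$ with the following property: for all bounded, compactly supported $f,g,h\ge0$ there is an $\eta$-sparse family $\mathcal S$ such that
$$
\int_{\R^n}\mm(f,g)\,h\,dx\le C\sum_{Q\in\mathcal S}|Q|\,\av f_{p_1,Q}\av g_{p_2,Q}\av h_{p',Q}.
$$
Such bounds imply the Lebesgue space estimates for $\mm$ and weighted versions of them; see \cite{BFOPZ}.

\begin{thm}\label{Sparse}
Let $n\ge2$ and $1<p_1,p_2,p<\infty$. If \textup{(C1)--(C5)} hold with strict inequalities, then $\mm$ has a $(p_1,p_2,p')$ sparse bound. If one of \textup{(C1)--(C5)} fails, then it does not.
\end{thm}

We do not treat the case $p_*=1$, the dimension $n=1$, or sparse bounds on the boundary of the region.

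We start from the slicing formula of \cite{JL} and, as in \cite{BCSS}, apply H\"older's inequality in the radial variable. The difficulty lies in the part of the sphere where one of $|y|$, $|z|$ is much smaller than the other. To handle it we choose a coordinate transversal to both $y$ and $z$, and we measure the two factors with one exponent in this coordinate and another in the remaining ones. The mixed norm estimates that this requires are proved by the multilinear method of Drury \cite{Dr} and Christ \cite{Ch}; see \cite{Ob} for its use on circular averages.

\section{The case $p=\infty$ and a reduction}

Functions are nonnegative and Borel measurable unless we say otherwise. We put
$$
\al=1-\tfrac1{p_1},\qquad\be=1-\tfrac1{p_2},\qquad c=\tfrac1p,\qquad S=\al+\be .
$$
Then $\ga=n(2-S-c)$, and the conditions become
\begin{gather*}
\text{(C1)}\ \ nS\ge1,\qquad \text{(C2)}\ \ S+nc\ge1,\qquad\text{(C3)}\ \ (n+1)S+(n-1)c\ge2,\\
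\text{(C4)}\ \ nS+\min(\al,\be)+nc\ge2,\qquad\text{(C5)}\ \ 4S+\min(\al,\be)+5c\ge4 .
\end{gather*}
Let $\G$ be the set of $(\al,\be,c)\in[0,1]^2\times[0,\infty)$ for which $\mm_\ga$ maps $L^{p_1}\times L^{p_2}$ to $L^p$. It is symmetric in $\al$ and $\be$. The following result is contained in \cite[Theorem 1.1]{JL}.

\begin{thmA}
If $n\ge2$, $0<\al,\be\le1$ and $nS>1$, then $(\al,\be,2-S)\in\G$.
\end{thmA}

For $u>0$ let
$$
\Pi_xf(u)=\tfrac12u^{\frac n2-1}\int_{\Sp^{n-1}}f(x-\sqrt u\,\zeta)\,d\sigma(\zeta),
$$
and let $\Pi_xf(u)=0$ for $u\le0$. This is the density of the image of $f(y)\,dy$ under $y\mapsto|x-y|^2$. Polar coordinates in $y$ and in $z$ give
\begin{equation}\label{conv}
\A_t(f,g)(x)=2t^{2-2n}\,(\Pi_xf*\Pi_xg)(t^2).
\end{equation}
A convolution of nonnegative functions is lower semicontinuous. The suprema below can therefore be restricted to rational parameters, and they are measurable.

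\begin{prop}\label{convex}
The set $\G$ is convex and contains $(\al,\be,0)$ whenever $S\ge1$.
\end{prop}

\begin{proof}
Consider a convex combination, with weights $1-\theta$ and $\theta$, of two points of $\G$ with parameters $\ga_0,\ga_1$. Let $f,g$ have norm one. Taking suitable powers, write $f=f_0^{1-\theta}f_1^\theta$ and $g=g_0^{1-\theta}g_1^\theta$, where $f_j,g_j$ have norm one in the spaces belonging to the $j$th point. H\"older's inequality gives
$$
\mm_\ga(f,g)\le\mm_{\ga_0}(f_0,g_0)^{1-\theta}\mm_{\ga_1}(f_1,g_1)^\theta,
$$
and a second application of it proves convexity. Clearly $(1,1,0)\in\G$. Since $\Pi_xf(u)\lesssim u^{\frac n2-1}\|f\|_\infty$ and $n\ge2$, \eqref{conv} yields
\begin{equation}\label{triv}
\A_t(f,g)(x)\lesssim\|f\|_\infty\,t^{-n}\int_{|z-x|<t}g(z)\,dz .
\end{equation}
Hence $(1,0,0)$ and $(0,1,0)$ lie in $\G$, and the claim follows.
\end{proof}

By compactness there are $\ep_0>0$ and finitely many unit vectors $e$ such that any two points of $\R^n$ lie in a common cone $\{y:|y\cdot e|\ge\ep_0|y|\}$. By rotation invariance it suffices to treat the part of $\A_t$ where $y$ and $z$ lie in
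$$
\Gamma=\{y:|y_1|\ge\ep_0|y|\}.
$$
Define $R_xf(u)$ like $\Pi_xf(u)$, but with $\zeta$ restricted to $\Sp^{n-1}\cap\Gamma$. The part of $\A_t(f,g)(x)$ where $y,z\in\Gamma$ and $|y|\le|z|$ equals
\begin{equation}\label{part}
2t^{2-2n}\int_0^{t^2/2}R_xf(u)\,R_xg(t^2-u)\,du .
\end{equation}
Given $\om\in\R$, put $\om'=2-nS-nc-\om$. We call $(\al,\be,c,\om)$ \emph{admissible} if
\begin{equation}\label{adm}
\Big\|\sup_{v>0}\int_0^vu^{\om/2}R_xf(u)\,(v-u)^{\om'/2}R_xg(v-u)\,du\Big\|_{L^p(dx)}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}

\begin{lm}\label{red}
The admissible quadruples form a convex set, which contains $(\al,1-\al,0,-(n-2)\al)$ for $0\le\al\le1$. If $(\al,\be,c,\om_1)$ and $(\be,\al,c,\om_2)$ are admissible for some $\om_1,\om_2\le0$, then $(\al,\be,c)\in\G$.
\end{lm}

\begin{proof}
Convexity is proved as in Proposition~\ref{convex}. H\"older's inequality on the sphere gives
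\begin{equation}\label{jensen}
\sup_x\big\|u^{-(n-2)\al/2}R_xf(u)\big\|_{L^{p_1}(du)}\lesssim\|f\|_{p_1}.
\end{equation}
Together with the same bound for $g$, this proves \eqref{adm} for the quadruples listed. Finally, if $\om\le0$ and $0<u\le t^2/2$, then
$$
t^{\ga+2-2n}=t^{\om}t^{\om'}\lesssim u^{\om/2}(t^2-u)^{\om'/2}.
$$
So \eqref{adm} controls $t^\ga$ times \eqref{part}. The part $|z|\le|y|$ is symmetric.
\end{proof}

\section{A mixed norm estimate}

Write $x=(x_1,x')\in\R\times\R^{n-1}$ and set $d=\min(2,n-1)$. In an iterated norm, the variable written last is integrated first. The positive results rest on the following estimate.

\begin{prop}\label{mixed}
Let $0<\al<\frac12$ and $0\le\ka\le\mu\le\al$, with $\ka\le\frac{d\al}2$ and $n\al-\ka<1$. If $\ka=0$, assume that $\mu=0$. Put
$$
\tfrac1q=\al-\tfrac{2\ka}{n-1},\qquad\tfrac1r=1-n\al+\ka .
$$
Then
\begin{equation}\label{mixedeq}
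\big\|u^{(\al-\mu)/2}R_xf(u)\big\|_{L^{1/\mu}_{x_1}L^q_{x'}L^r_u}\lesssim\|f\|_{L^{1/(1-\al)}}.
\end{equation}
\end{prop}

We prove Proposition~\ref{mixed} in Section~\ref{sec:proof}. Here we establish its geometric ingredient, an estimate for spheres centered on two parallel hyperplanes.

Let $\Delta(\xi_0,\dots,\xi_m)$ be the $m$-dimensional volume of the parallelepiped spanned by $\xi_1-\xi_0,\dots,\xi_m-\xi_0$, with $\Delta=1$ if $m=0$. We use an inequality of Christ \cite{Ch}; see also \cite{Dr}.

\begin{thmB}
Let $m\ge1$, $0\le\lambda<1$ and $\frac1a=1-\frac\lambda{m+1}$. Then for $H\ge0$ on $\R^m$,
$$
\int_{(\R^m)^{m+1}}\Delta(\xi_0,\dots,\xi_m)^{-\lambda}\prod_{i=0}^mH(\xi_i)\,d\xi_0\cdots d\xi_m\lesssim\|H\|_{L^a}^{m+1}.
$$
\end{thmB}

For a function $h(x',u)$ that vanishes when $u\le0$, and for $s\in\R$, let
$$
U_sh(y)=\int_{\R^{n-1}}h\big(x',|y-(s,x')|^2\big)\,dx'.
$$
Split $x'=(v,w)\in\R^{n-1-d}\times\R^d$; the variable $v$ is absent if $n\le3$. Let $\|h\|_{\al,\ka}$ be the norm of $h$ in $L^a_vL^b_wL^\varrho_u$, where
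$$
\tfrac1a=1-\al,\qquad\tfrac1b=1-\al+\tfrac{2\ka}d,\qquad\tfrac1\varrho=n\al-\ka .
$$

\begin{lm}\label{disp}
Let $0<\al<\frac12$, $0\le\ka\le\frac{d\al}2$ and $n\al-\ka<1$. Then for $s\ne\bar s$,
\begin{equation}\label{dispeq}
\big\|(|y_1-s||y_1-\bar s|)^{\al-\ka}\,U_sh\;U_{\bar s}\bar h\big\|_{L^{1/(2\al)}(dy)}\lesssim|s-\bar s|^{-2\ka}\|h\|_{\al,\ka}\|\bar h\|_{\al,\ka}.
\end{equation}
If $\ka=0$, then also
\begin{equation}\label{OS}
\big\||y_1-s|^\al U_sh\big\|_{L^{1/\al}(dy)}\lesssim\|h\|_{\al,0}.
\end{equation}
\end{lm}

After a change of variables, \eqref{OS} is a form of the Oberlin--Stein estimate for the Radon transform \cite{OS}. We include the short proof.

\begin{proof}
We shall use a standard factorization. Let $h$ have norm one in an iterated space with finite exponents $e_1,e_2,e_3$, listed from the inside out, and suppose that $1/e_i=(1-\theta)/e_{i,0}+\theta/e_{i,1}$ with all $e_{i,j}$ finite. Then $h=h_0^{1-\theta}h_1^\theta$, where $h_j$ has norm one for the exponents $e_{i,j}$. Indeed, let $N_0=h$ and let $N_i$ be the result of taking the first $i$ norms. One can take $h_j=\prod_i(N_{i-1}/N_i)^{e_i/e_{i,j}}$.

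\smallskip
\emph{Case 1: $\ka=0$.} Here $\varrho=\frac1{n\al}>1$, and it is enough to prove \eqref{OS} for $s=0$. We have $U_0h(y)=V(y',|y|^2)$, where
$$
V(y',\eta)=\int h(\xi,\eta-2\xi\cdot y'+|\xi|^2)\,d\xi .
$$
The map $y\mapsto(y',|y|^2)$ is two-to-one with Jacobian $2|y_1|$. Hence the left side of \eqref{OS} is at most $\|V\|_{n\varrho}$. For $\xi_0,\dots,\xi_{n-1}\in\R^{n-1}$, the affine map
$$
(y',\eta)\mapsto(\eta-2\xi_i\cdot y'+|\xi_i|^2)_{i=0}^{n-1}
$$
has Jacobian $2^{n-1}\Delta(\xi_0,\dots,\xi_{n-1})$. Put $H(\xi)=\|h(\xi,\cdot)\|_\varrho$. Expanding $V^n$ and using Minkowski's inequality and Theorem B, we get
$$
\|V^n\|_\varrho\lesssim\int\Delta(\xi_0,\dots,\xi_{n-1})^{-1/\varrho}\prod_iH(\xi_i)\,d\xi_0\cdots d\xi_{n-1}\lesssim\|H\|_a^n .
$$

\smallskip
\emph{Case 2: $n\ge3$ and $\ka=\al$.} Here $b=1$ and $\varrho=\frac1{(n-1)\al}>1$. For affinely independent $\xi_0,\dots,\xi_{n-2}\in\R^n$ we claim that
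\begin{equation}\label{arch}
\int_{\R^n}\prod_{i=0}^{n-2}k_i(|y-\xi_i|^2)\,dy\lesssim\Delta(\xi_0,\dots,\xi_{n-2})^{-1}\prod_{i=0}^{n-2}\|k_i\|_1 .
\end{equation}
We may assume that $\xi_0=0$ and that all $\xi_i$ lie in $\R^{n-2}\times\{0\}$. Let $\tilde y$ consist of the first $n-2$ coordinates of $y$, and let $\eta=|y|^2$. By polar coordinates in the last two variables, the image of $dy$ under $y\mapsto(\tilde y,\eta)$ is at most $\pi\,d\tilde y\,d\eta$. The numbers $|y-\xi_i|^2$ are affine functions of $(\tilde y,\eta)$, with Jacobian $2^{n-2}\Delta(\xi_0,\dots,\xi_{n-2})$. This proves \eqref{arch}.

Take $\xi_0=(\bar s,v_0,w_0)$ and $\xi_i=(s,v_i,w_i)$ for $i\ge1$. Orthogonal projection does not increase volume, so
$$
\Delta(\xi_0,\dots,\xi_{n-2})\ge|s-\bar s|\,\Delta(v_1,\dots,v_{n-2}).
$$
We apply Minkowski's inequality, then \eqref{arch}, and then, if $n\ge4$, Theorem B with $m=n-3$ and $\lambda=1/\varrho$. This gives
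\begin{equation}\label{asym}
\big\|(U_s\phi)^{n-2}\,U_{\bar s}\psi\big\|_\varrho\lesssim|s-\bar s|^{-1/\varrho}\,\|\phi\|_{L^{a_1}_vL^1_wL^\varrho_u}^{n-2}\|\psi\|_{L^1_vL^1_wL^\varrho_u},
\end{equation}
where $\frac1{a_1}=1-\frac1{(n-2)\varrho}$.

Let $h,\bar h$ have norm one. Since $\frac{n-1}a=\frac{n-2}{a_1}+1$, we can write $h^{n-1}=\phi^{n-2}\psi$ and $\bar h^{n-1}=\bar\phi^{n-2}\bar\psi$, where the factors have norm one in the spaces of \eqref{asym}. By H\"older's inequality,
$$
(U_sh\;U_{\bar s}\bar h)^{n-1}\le\big[(U_s\phi)^{n-2}U_{\bar s}\bar\psi\big]\big[(U_{\bar s}\bar\phi)^{n-2}U_s\psi\big].
$$
By \eqref{asym}, the right side has $L^{\varrho/2}$ quasi-norm $\lesssim|s-\bar s|^{-2/\varrho}$. This is \eqref{dispeq}.

\smallskip
\emph{Case 3: $n=2$ and $\ka=\frac\al2$.} Here $b=1$ and $\varrho=\frac2{3\al}$. Let $\xi\neq\bar\xi$ be points of $\R^2$, and put $\ell=|\xi-\bar\xi|$, $\rho=|y-\xi|$, $\bar\rho=|y-\bar\xi|$. The map $y\mapsto(\rho,\bar\rho)$ is two-to-one with Jacobian $2T/(\rho\bar\rho)$, where $T$ is the area of the triangle with sides $\rho,\bar\rho,\ell$. Call these sides $A\ge B\ge C$. Heron's formula gives
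$$
16T^2=(A+B+C)(A+B-C)(A-B+C)(B+C-A)\ge ABC\,(B+C-A).
$$
Summing over the four choices of signs, we obtain
\begin{align*}
\int_{\R^2}(\rho\bar\rho)^{\frac14}k(\rho^2)\bar k(\bar\rho^2)\,dy
&\lesssim\ell^{-\frac12}\sum\iint\frac{\rho^{\frac34}k(\rho^2)\,\bar\rho^{\frac34}\bar k(\bar\rho^2)}{|\rho\pm\bar\rho\pm\ell|^{1/2}}\,d\rho\,d\bar\rho\\
&\lesssim\ell^{-\frac12}\|k\|_{4/3}\|\bar k\|_{4/3}
\end{align*}
by the Hardy--Littlewood--Sobolev inequality. Take $\xi=(s,w)$, $\bar\xi=(\bar s,\bar w)$, $k=h(w,\cdot)^{1/(2\al)}$ and $\bar k=\bar h(\bar w,\cdot)^{1/(2\al)}$. Then $|y_1-s|\le\rho$, $|y_1-\bar s|\le\bar\rho$ and $\ell\ge|s-\bar s|$. Minkowski's inequality in $(w,\bar w)$ now gives \eqref{dispeq}.

\smallskip
\emph{Case 4: $0<\ka<\frac{d\al}2$.} We write
$$
(\al,\ka)=(1-\theta)(\al_0,0)+\theta\big(\al_1,\tfrac{d\al_1}2\big)
$$
with both pairs covered by the previous cases. If $n=2$, take $\al_0=\al_1=\al$ and $\theta=2\ka/\al$. If $n\ge3$, the hypothesis $n\al-\ka<1$ lets us choose
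$$
(n-1)\ka<\theta<1-n(\al-\ka).
$$
Then $\al_0=\frac{\al-\ka}{1-\theta}<\frac1n$ and $\al_1=\frac\ka\theta<\frac1{n-1}$, as required. The numbers $\frac1a,\frac1b,\frac1\varrho$ are affine in $(\al,\ka)$, so $h$ and $\bar h$ can be factored accordingly. Since $U_sh\le(U_sh_0)^{1-\theta}(U_sh_1)^\theta$, H\"older's inequality completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{mixed}}\label{sec:proof}

We must integrate \eqref{dispeq} in $s$ and $\bar s$. When $\mu=\ka$ this is the argument of Carleson and Sj\"olin \cite{CS}. The next lemma allows a singular weight as well.

\begin{lm}\label{integ}
Let $2<P<\infty$ and $0<\ka\le\mu<\frac12$. Suppose that $W_s(y)\ge0$ is jointly measurable and
$$
\|W_sW_{\bar s}\|_{L^{P/2}(\R^n)}\le|s-\bar s|^{-2\ka}H(s)H(\bar s).
$$
Then
$$
\Big\|\int_\R|y_1-s|^{\ka-\mu}W_s(y)\,ds\Big\|_{L^P(\R^n)}\lesssim\|H\|_{L^{1/(1-\mu)}(\R)}.
$$
\end{lm}

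\begin{proof}
If $\mu=\ka$, square the integral and apply the inequalities of Minkowski and of Hardy--Littlewood--Sobolev.

Let $\mu>\ka$ and put $m=\frac1{1-\ka}<2$. For $k\in\mathbb Z$ and dyadic intervals $I$ of length $2^k$, define
\begin{gather*}
Z_k(y)=2^{k(\ka-\mu)}\int_{2^{k-1}<|y_1-s|\le2^k}W_s(y)\,ds,\\
A_I=2^{k(\ka-\mu)}\|H\|_{L^m(3I)},\qquad B_k=\Big(\sum_{|I|=2^k}A_I^2\Big)^{1/2}.
\end{gather*}
Write $\tilde I=I\times\R^{n-1}$. The case $\mu=\ka$, applied to $W_s\chi_{3I}(s)$, gives
\begin{equation}\label{one}
\|Z_k\|_{L^P(\tilde I)}\lesssim A_I,\qquad\text{and hence}\qquad\|Z_k\|_P\lesssim B_k .
\end{equation}

Let $j\ge k$, and let $J\supset I$ be the dyadic interval of length $2^j$. We claim that
\begin{equation}\label{two}
\|Z_kZ_j\|_{L^{P/2}(\tilde I)}\lesssim2^{-(j-k)\ka}A_IA_J .
\end{equation}
For $j\le k+1$ this follows from \eqref{one}. For $j\ge k+2$, the parameters that occur in $Z_k$ and $Z_j$ satisfy $|s-\bar s|\ge2^{j-2}$. The left side of \eqref{two} is then at most a constant times
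$$
2^{(k+j)(\ka-\mu)}\,2^{-2j\ka}\int_{3I}H\int_{3J}H,
$$
and H\"older's inequality gives \eqref{two}.

Fix $0<\theta<1$ with $P\ge2(1+\theta)$. By \eqref{one}, the left side of \eqref{two} is also $\lesssim A_I\|Z_j\|_{L^P(\tilde I)}$. A geometric mean of the two bounds, with $A_J\le B_j$, gives
$$
\|Z_kZ_j\|_{L^{P/2}(\tilde I)}\lesssim A_I\,\|Z_j\|_{L^P(\tilde I)}^{1-\theta}\big(2^{-(j-k)\ka}B_j\big)^\theta .
$$
Take the $\ell^{P/2}$ norm in $I$, using H\"older's inequality with $\frac2P=\frac{1+\theta}P+\frac{1-\theta}P$. We obtain
$$
\|Z_kZ_j\|_{P/2}\lesssim2^{-(j-k)\ka\theta}B_kB_j .
$$
Consequently
$$
\Big\|\sum_kZ_k\Big\|_P^2\le2\sum_{k\le j}\|Z_kZ_j\|_{P/2}\lesssim\sum_kB_k^2 .
$$

The quantity $B_k$ is sublinear in $H$, and it satisfies both $B_k\lesssim2^{k(\ka-\mu)}\|H\|_m$ and $B_k\lesssim2^{k(\frac12-\mu)}\|H\|_2$. In terms of the $K$-functional, this means that
$$
B_k\lesssim\tau_k^{-\vartheta}K(\tau_k,H;L^m,L^2),\qquad\tau_k=2^{k(\frac12-\ka)},\quad\vartheta=\frac{\mu-\ka}{\frac12-\ka}\in(0,1).
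$$
Thus $(\sum_k B_k^2)^{1/2}$ is controlled by the norm of $H$ in $(L^m,L^2)_{\vartheta,2}=L^{1/(1-\mu),2}$; see \cite[Chapters 3 and 5]{BL}. This space contains $L^{1/(1-\mu)}$ because $\frac1{1-\mu}<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixed}]
If $x-y\in\Gamma$, then $|x-y|\lesssim|x_1-y_1|$. So for $\nu\ge0$,
\begin{equation}\label{pair}
\iint u^{\nu/2}R_{(s,x')}f(u)\,h(x',u)\,du\,dx'\lesssim\int f(y)\,|y_1-s|^\nu\,U_sh(y)\,dy .
\end{equation}
If $\ka=\mu=0$, then \eqref{mixedeq} follows by duality from \eqref{OS} and \eqref{pair} with $\nu=\al$.

Let $\ka>0$, and let $h_s(x',u)$ depend measurably on $s$. By Lemma~\ref{disp}, we may apply Lemma~\ref{integ} with
$$
P=1/\al,\qquad W_s=|y_1-s|^{\al-\ka}U_sh_s,\qquad H(s)=C\|h_s\|_{\al,\ka}.
$$
Integrate \eqref{pair} in $s$, with $\nu=\al-\mu$ and $h=h_s$. Duality gives
\begin{equation}\label{aniso}
\|\Phi\|_{L^{1/\mu}_{x_1}L^{1/\al}_vL^{b'}_w}\lesssim\|f\|_{1/(1-\al)},\qquad\Phi(x)=\big\|u^{(\al-\mu)/2}R_xf(u)\big\|_{L^r_u},
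\end{equation}
where $\frac1{b'}=\al-\frac{2\ka}d$. If $n\le3$, this is \eqref{mixedeq}.

Let $n\ge4$. By symmetry, \eqref{aniso} holds with $w$ equal to any pair of coordinates of $x'$. Fix an order of integration in $x_2,\dots,x_n$. For each pair, consider the iterated norm in this order with exponent $b'$ in that pair and $1/\al$ in the other coordinates. Since $b'\ge1/\al$, Minkowski's inequality bounds it by the corresponding $L^{1/\al}_vL^{b'}_w$ norm. In each coordinate, the average of the reciprocal exponents over all pairs is
$$
\tfrac{n-3}{n-1}\,\al+\tfrac2{n-1}\,(\al-\ka)=\tfrac1q .
$$
By H\"older's inequality for iterated norms, $\|\Phi\|_{L^{1/\mu}_{x_1}L^q_{x'}}$ is at most the geometric mean of the norms in \eqref{aniso}.
\end{proof}

\section{Interpolation}\label{sec:interp}

Let $\Omega$ be the set of triples with $0<\al,\be\le1$, $nS>1$ and $0\le c\le2-S$ that satisfy (C2)--(C5). We show that $\Omega\subset\G$, treating its faces one at a time.

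\subsection*{Step 1. Equality in (C3)}
Suppose that $(n+1)S+(n-1)c=2$ and $K:=nS-1>0$. Then $c<\frac1n$, and
\begin{equation}\label{ids}
K=\tfrac{n-1}2(S-c),\qquad S+nc-1=c-K,\qquad nS+\be+nc-2=c-\al .
\end{equation}
We claim that
\begin{equation}\label{claim}
\big(\al,\be,c,\max(\al-c,0)\big)\ \text{ is admissible if }\ 0<\al,\be<\tfrac12\ \text{ and }\ K\le\tfrac{dc}2 .
\end{equation}

Put $\mu_1=\min(\al,c)$, $\mu_2=c-\mu_1$ and $\ka_i=K\mu_i/c$. Then $\mu_2\le\be$, because $c<S$. Let $q_1,r_1$ and $q_2,r_2$ be the exponents that Proposition~\ref{mixed} attaches to $(\al,\ka_1,\mu_1)$ and $(\be,\ka_2,\mu_2)$. By \eqref{ids},
$$
\mu_1+\mu_2=\tfrac1{q_1}+\tfrac1{q_2}=c,\qquad\tfrac1{r_1}+\tfrac1{r_2}=1 .
$$
Each $1/r_i$ is less than $1$, so each is positive. Thus Proposition~\ref{mixed} applies to both triples. With $\om=\al-\mu_1$ we have $\om'=\be-\mu_2$, and H\"older's inequality in $u$, $x'$ and $x_1$ gives \eqref{adm}. This proves \eqref{claim}.

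Now let a point of $\Omega$ satisfy (C3) with equality. By \eqref{ids}, (C2) says that $K\le c$, and (C4) says that $\al,\be\le c$. If $n=2$, the inequalities $\al,\be\le c$ alone give $2K-c=S-2c\le0$. So \eqref{claim} applies to $(\al,\be,c)$ and to $(\be,\al,c)$, with fourth coordinate $0$. By Lemma~\ref{red}, the point lies in $\G$.

\subsection*{Step 2. Equality in (C2), $n\ge3$}
Put
$$
c_*=\tfrac{n-1}{n^2+1},\qquad S_*=\tfrac{n+1}{n^2+1}<\tfrac12,\qquad\de_*=S_*-c_*=\tfrac2{n^2+1}.
$$
For $(S,c)=(S_*,c_*)$ there is equality in (C3), and $K=c_*$. By \eqref{claim}, the quadruple
$$
X(\be_1)=\big(S_*-\be_1,\ \be_1,\ c_*,\ \max(\de_*-\be_1,0)\big)
$$
is admissible for $0<\be_1<S_*$. By Lemma~\ref{red}, so is
$$
Y(\be_0)=\big(1-\be_0,\ \be_0,\ 0,\ -(n-2)(1-\be_0)\big),\qquad0\le\be_0\le1 .
$$

Let $(\al,\be,c)\in\Omega$ with $S+nc=1$ and $c>0$. Then (C3) says that $\theta:=c/c_*\le1$, and we have $S=\theta S_*+1-\theta$. Whenever $\be=\theta\be_1+(1-\theta)\be_0$, the admissible quadruple $\theta X(\be_1)+(1-\theta)Y(\be_0)$ has the form $(\al,\be,c,\om)$.

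If $\be>\theta\de_*$, we can choose $\be_1\in[\de_*,S_*)$ and $\be_0\in[0,1]$, because $\be<S$. Then $\om\le0$. If $\be\le\theta\de_*$, we take $\be_1=\be/\theta$ and $\be_0=0$. Then
$$
\om=\theta\de_*-\be-(1-\theta)(n-2)=2-(nS+\be+nc)\le0
$$
by (C4). The same argument applies to $(\be,\al,c)$, so the point lies in $\G$.

\subsection*{Step 3. Equality in (C4), $n\ge3$}
We may assume that $\be\le\al$ and $nS+\be+nc=2$. Then
$$
\al+c=L:=\tfrac{2-(n+1)\be}n .
$$
Fix $\be$ and vary $(\al,c)$ along this line. There, (C2) and (C3) read
$$
\tfrac{n-2+\be}{n(n-1)}\le c\le\tfrac L2 .
$$
This interval is nonempty, which forces $\be\le\frac2{n^2+1}\le\frac2{3n+1}$. Hence $1\ge\al\ge\frac L2\ge\be$ on the whole segment, and $nS\ge1+\frac{(n-1)\be}2>1$. So the segment lies in $\Omega$. Its endpoints are in $\G$ by Steps 1 and 2, and therefore all of it is.

\subsection*{Step 4. The remaining faces for $n=2$}
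Let
$$
O=(1,0,0),\quad O'=(0,1,0),\quad V_1=\big(\tfrac27,\tfrac27,\tfrac27\big),\quad V_2=\big(\tfrac38,\tfrac38,\tfrac18\big).
$$
The first three points lie in $\G$ by Proposition~\ref{convex} and Step 1. For $V_2$, we use \eqref{jensen} for $f$, and Proposition~\ref{mixed} with parameters $(\frac38,\frac18,\frac18)$ for $g$:
$$
\|R_xf\|_{L^\infty_xL^{8/5}_u}\lesssim\|f\|_{8/5},\qquad\|u^{1/8}R_xg\|_{L^8_xL^{8/3}_u}\lesssim\|g\|_{8/5}.
$$
Thus $(\frac38,\frac38,\frac18,0)$ is admissible, and $V_2\in\G$.

Let $(\al,\be,c)\in\Omega$ with $\be\le\al$. In each of the following cases we write it as a convex combination of points of $\G$.

If (C2) is an equality, then (C5) says that $\be\ge3c$, and
$$
(\al,\be,c)=8c\,V_2+(\al-3c)\,O+(\be-3c)\,O'.
$$
If (C5) is an equality, then (C4) and (C2) say that $c\le\be\le3c$, and
$$
(\al,\be,c)=4(\be-c)\,V_2+\tfrac74(3c-\be)\,V_1+(\al-\be)\,O .
$$
If (C4) is an equality, then (C5) and (C3) say that $\be\le c\le\al$. Put $\theta=1-\al+c=\frac32\be+2c$ and $V=\theta^{-1}(c,\be,c)$. Then
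$$
(\al,\be,c)=(1-\theta)\,O+\theta\,V .
$$
The point $V$ satisfies (C3) with equality, it has $K>0$, and its first two coordinates are positive and at most the third. So $V\in\G$ by the argument of Step 1.

\subsection*{Step 5. Conclusion}
Let $(\al,\be,c)\in\Omega$. If $S\ge1$, then $(\al,\be,0)\in\G$ by Proposition~\ref{convex}. If $S<1$, we decrease $c$ until one of (C2)--(C5) becomes an equality. This happens at a positive value of $c$, and the resulting point is in $\G$ by Steps 1--4. Also $(\al,\be,2-S)\in\G$ by Theorem A. Convexity gives $(\al,\be,c)\in\G$.

Since $\ml\le\mm_\ga$, all the positive assertions of Theorem~\ref{Main} are proved when (C1) is strict.

\section{The critical face}\label{sec:crit}

In this section $\al,\be>0$ and $nS=1$. Then (C3) gives $c\ge\frac1n$, so we must treat $\frac1n\le c\le\frac{2n-1}n$.

\subsection*{The localized operator}
First let $p=n$. Put $\frac1r=1-n\al=n\be$. For $1\le t\le2$, the expression \eqref{part} is at most a constant times
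$$
\|R_xf\|_{L^r(0,2)}\,\|R_xg\|_{L^{r'}(\frac12,4)}.
$$
Fix $x_1=s$. By Proposition~\ref{mixed} with $\ka=\mu=0$, the second factor has $L^{1/\be}(dx')$ norm $\lesssim\|g\|_{p_2}$. By \eqref{OS} and \eqref{pair} with $\nu=0$, the first factor has $L^{1/\al}(dx')$ norm at most a constant times
$$
\varphi(s)=\Big(\int_{|y_1-s|\le2}|y_1-s|^{-\al p_1}f(y)^{p_1}\,dy\Big)^{1/p_1}.
$$
Since $p_1<n$ and $n\al<1$, Minkowski's inequality gives $\|\varphi\|_{L^n(\R)}\lesssim\|f\|_{p_1}$. Hence $\ml$ maps $L^{p_1}\times L^{p_2}$ to $L^n$.

For $p\le n$ and a unit cube $Q$, it follows that
$$
\|\ml(f,g)\|_{L^p(Q)}\lesssim\|f\|_{L^{p_1}(5Q)}\|g\|_{L^{p_2}(5Q)}.
$$
We can sum this over a tiling of $\R^n$ because $\frac1p\le\Sigma$. This proves (b).

\subsection*{The weak type estimate}
With $p_1,p_2$ fixed,
$$
\mm_{\theta(2n-2)}(f,g)\le\mm_0(f,g)^{1-\theta}\,\mm_{2n-2}(f,g)^\theta .
$$
It therefore suffices to prove (c) for $p=\frac n{2n-1}$, where $\ga=0$, and for $p=n$, where $\ga=2n-2$. In both cases we start from
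\begin{equation}\label{rwt}
\|\mm_\ga(\chi_F,\chi_G)\|_{L^{p,\infty}}\lesssim|F|^{1-\al}|G|^{1-\be}\qquad(\al,\be>0,\ nS=1).
\end{equation}
The first case is in \cite[Theorem 1.1]{JL} for $n\ge3$ and in \cite[Theorem 1.1]{BCSS} for $n=2$:

\begin{thmC}
For $n\ge2$, the estimate \eqref{rwt} holds with $\ga=0$ and $p=\frac n{2n-1}$.
\end{thmC}

For the second case we use Bourgain's summation argument \cite{Bo85}. Let $f,g$ be bounded and compactly supported, not necessarily positive. The Fourier transform of $\Pi_xf$ is
$$
E_\tau f(x)=\int f(y)\,e^{-2\pi i\tau|x-y|^2}\,dy .
$$
By \eqref{conv} and the Hausdorff--Young inequality,
\begin{gather}
\mm_{2n-2}(f,g)\le2\int_\R|E_\tau f|\,|E_\tau g|\,d\tau,\label{four}\\
\|E_\tau f\|_{1/\nu}\lesssim|\tau|^{-n\nu}\|f\|_{1/(1-\nu)}\qquad(0\le\nu\le\tfrac12).\label{HY}
\end{gather}
Take $f=\chi_F$ and $g=\chi_G$ with $F,G$ bounded, and choose $\ep>0$ so that $(1+\ep)\al$ and $(1+\ep)\be$ are at most $\frac12$. The range $|\tau|\le L$ contributes at most $4L|F||G|$ to \eqref{four}. By \eqref{HY}, the range $|\tau|>L$ contributes a function whose $L^{n/(1+\ep)}$ norm is
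$$
\lesssim L^{-\ep}|F|^{1-(1+\ep)\al}|G|^{1-(1+\ep)\be}.
$$
Take $L=\lambda/(8|F||G|)$. Chebyshev's inequality at height $\lambda/2$ gives \eqref{rwt} with $p=n$. General sets follow by monotone convergence.

The passage from sets to functions is a simple case of Janson's interpolation theorem \cite{Ja}, used in the same way in \cite{JL}. Let $f^*$ be the decreasing rearrangement of $f$, and put
$$
F_i=\{f^*(2^i)<f\le f^*(2^{i-1})\},\qquad a_i=2^{i/p_1}f^*(2^{i-1}).
$$
Then $|F_i|\le2^i$ and $\|a\|_{\ell^{\nu}}\approx\|f\|_{L^{p_1,\nu}}$. Define $G_j$ and $b_j$ from $g$ in the same way. Applying \eqref{rwt} with $(\al\pm\ep,\be\mp\ep)$ for a small $\ep>0$, we get
$$
\|\mm_\ga(\chi_{F_i},\chi_{G_j})\|_{L^{p,\infty}}\lesssim2^{i/p_1+j/p_2-\ep|i-j|}.
$$
Since $p\ne1$, the space $L^{p,\infty}$ is $\varrho$-normable with $\varrho=\min(1,p)$; for $p<1$ see \cite{STW}. Therefore
\begin{equation}\label{janson}
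\|\mm_\ga(f,g)\|_{L^{p,\infty}}^\varrho\lesssim\sum_{i,j}2^{-\ep\varrho|i-j|}(a_ib_j)^\varrho\lesssim\|f\|_{L^{p_1,\nu_1}}^\varrho\|g\|_{L^{p_2,\nu_2}}^\varrho
\end{equation}
whenever $\frac1{\nu_1}+\frac1{\nu_2}\ge\frac1\varrho$. In both of our cases $\nu_i=p_i$ is allowed. This proves (c).

\section{Sparse bounds}

We prove the positive part of Theorem~\ref{Sparse}, following the scheme of Lacey \cite{La} and of \cite{BFOPZ}.

Since $\frac1{p_*}\ge\frac\Sigma2$, one checks that strict inequality in (C1) implies strict inequality in (C2)--(C5) for $p=p_*$. Increasing $p$ makes the sparse bound stronger. By symmetry, we may therefore assume that $p_1\le p$. For a cube $Q$ of side $\ell(Q)$, put
$$
T_Q(f,g)=\chi_Q\sup_{\ell(Q)/2\le t<\ell(Q)}|\A_t(f,g)| .
$$
This depends only on the values of $f$ and $g$ in $3Q$. In this section functions are bounded and may change sign.

\begin{lm}\label{cancel}
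There is $\ep>0$ such that the following holds for all $m\ge1$. If $b$ has mean zero on each cube of side $2^{-m}\ell(Q)$ in the dyadic subdivision of $3Q$, then
$$
\av{T_Q(b,g)}_{p,Q}\lesssim2^{-\ep m}\av b_{p_1,3Q}\av g_{p_2,3Q}.
$$
\end{lm}

\begin{proof}
We may assume that $\ell(Q)=2$ and that $b,g$ are supported in $3Q$. For $x\in Q$, cancellation gives $|E_\tau b(x)|\lesssim2^{-m}|\tau|\|b\|_1$. Use this in \eqref{four} for $|\tau|\le L=2^{m/3}$, and use \eqref{HY} with $\nu=\frac12$ for $|\tau|>L$. The result is
$$
\|T_Q(b,g)\|_1\lesssim(2^{-m}L^2+L^{1-n})\|b\|_2\|g\|_2\lesssim2^{-m/3}\|b\|_2\|g\|_2 .
$$
Let $\mathbb E$ be the operator of averaging over the small cubes, and let $t(x)\in[1,2)$ be measurable. The bilinear operator
$$
(\phi,g)\mapsto\chi_Q(x)\,\A_{t(x)}(\phi-\mathbb E\phi,g)(x)
$$
has norm $O(2^{-m/3})$ at the triple $(\frac12,\frac12,1)$. By Theorem~\ref{Main}, it has norm $O(1)$ at all triples near $(\frac1{p_1},\frac1{p_2},\frac1p)$. Both bounds are uniform in $t(\cdot)$. The bilinear Riesz--Thorin theorem proves the lemma.
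\end{proof}

Let $f,g,h\ge0$ be bounded and compactly supported. If $Q_0$ is a sufficiently large cube containing their supports, then $\mm(f,g)=\sup_QT_Q(f,g)$ on the support of $h$, where $Q$ runs over the dyadic subcubes of $Q_0$.

Normalize so that $\av f_{p_1,3Q_0}=\av g_{p_2,3Q_0}=\av h_{p',3Q_0}=1$. Select the maximal dyadic cubes $Q'\subset Q_0$ for which one of the corresponding averages over $3Q'$ exceeds $\Lambda$. If the constant $\Lambda$ is large, the selected cubes cover at most half of $Q_0$. Let $\mathcal F$ consist of the dyadic subcubes of $Q_0$ that are not contained in a selected cube. We shall prove that
\begin{equation}\label{stop}
\int\sup_{Q\in\mathcal F}T_Q(f,g)\,h\,dx\lesssim|Q_0| .
\end{equation}
The proof uses nothing about the size of $Q_0$, so it can be repeated in each selected cube. After $N$ repetitions the remainder is $O(2^{-N}\|f\|_\infty\|g\|_\infty\|h\|_\infty|Q_0|)$. The triples of $Q_0$ and of all selected cubes then form the required sparse family.

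To prove \eqref{stop}, it suffices to bound $\sum_Q\int_{D_Q}T_Q(f,g)\,h$ for finitely many $Q\in\mathcal F$ and pairwise disjoint sets $D_Q\subset Q$. Make the Calder\'on--Zygmund decomposition of $f$ in $3Q_0$ along the maximal dyadic cubes on which the mean of $f^{p_1}$ exceeds $3^n\Lambda^{p_1}$. This gives
$$
f=f_0+\sum_kb_k,\qquad|f_0|\lesssim1,\qquad\sum_k\|b_k\|_{p_1}^{p_1}\lesssim|Q_0|,
$$
where $b_k$ collects the mean zero parts on the bad cubes of side $2^{-k}\ell(Q_0)$.

Let $Q\in\mathcal F$ have side $2^{-k(Q)}\ell(Q_0)$. A dyadic cube in $3Q_0$ that meets $3Q$ and is at least as large as $Q$ lies in $3\hat Q$, where $\hat Q\in\mathcal F$ contains $Q$ and has the size of that cube. Such a cube is not bad. So only the $b_{k(Q)+m}$ with $m\ge1$ are seen on $3Q$, and $\av{b_{k(Q)+m}}_{p_1,3Q}\lesssim1$.

By \eqref{triv}, $T_Q(f_0,g)\lesssim\av g_{1,3Q}\lesssim1$, so $f_0$ contributes $O(|Q_0|)$. For fixed $m$, Lemma~\ref{cancel} and H\"older's inequality give
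\begin{align*}
\sum_Q\int_{D_Q}T_Q(b_{k(Q)+m},g)\,h
&\lesssim2^{-\ep m}\sum_Q|Q|\,\av{b_{k(Q)+m}}_{p_1,3Q}\av{h\chi_{D_Q}}_{p',Q}\\
&\lesssim2^{-\ep m}\Big(\sum_Q|Q|\,\av{b_{k(Q)+m}}_{p_1,3Q}^{p_1}\Big)^{1/p}\|h\|_{L^{p'}(Q_0)}\\
&\lesssim2^{-\ep m}|Q_0| .
\end{align*}
In the second line we used $p_1\le p$ and the boundedness of the averages. Summing in $m$ proves \eqref{stop}.

\section{Counterexamples}

The next proposition completes the proofs of Theorems~\ref{Main} and~\ref{Sparse}, since $\ml\lesssim\mm_\ga$ for every $\ga$. The necessity of (C1)--(C3) is known \cite{BGHHO}, \cite{JL}, \cite{BFOPZ}. We include these conditions because one computation covers all five.

\begin{prop}\label{nec}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $\ml$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$, then $\frac1p\le\Sigma$ and \textup{(C1)--(C5)} hold.
\item[(ii)] If $1<p_1,p_2,p<\infty$ and $\mm$ has a $(p_1,p_2,p')$ sparse bound, then \textup{(C1)--(C5)} hold.
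\item[(iii)] If $\Sigma=\frac{2n-1}n$ and $p<\infty$, then $\mm_\ga$ does not map $L^{p_1}\times L^{p_2}$ to $L^p$.
\end{enumerate}
\end{prop}

\begin{rmk}
Conditions (C1)--(C3) are not sufficient in any dimension. If $\frac1p=\frac{n-1}{n^2+1}$ and $\Sigma=1+\frac np$, then they hold, while (C4) requires $\frac1{p_*}\le\frac{n^2-1}{n^2+1}$. For $n=2$, the triple $(\frac23,\frac23,\frac16)$ satisfies (C1)--(C4) but not (C5).

The triple $(\frac9{14},\frac9{14},\frac17)$ also violates (C5). It is a vertex of the region stated for $\ml$ in the preprint \cite{BCSS}, so for $n=2$ a small part of that region has to be removed. Theorem C is not affected.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{nec}]
Suppose that $|x-y|^2+|x-z|^2$ lies in an interval $J\subset(0,\infty)$ for all $y\in F$ and $z\in G$. Integrating \eqref{conv} over $t^2\in J$ gives
\begin{equation}\label{low}
\sup_{t^2\in J}t^{2n-2}\A_t(\chi_F,\chi_G)(x)\ge2|F||G|/|J| .
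\end{equation}

(i) Taking $f=g=\chi_{B(0,L)}$ with $L\to\infty$ shows that $\frac1p\le\Sigma$. Now let $\de>0$ be small. In each example below, every $x\in X$ admits an interval $J\subset[1,4]$ as above, of length $O(\de)$. By \eqref{low}, the assumed bound implies
\begin{equation}\label{test}
|F|^\al|G|^\be|X|^c\lesssim\de .
\end{equation}

1. Let $F=G=B(0,\de)$ and $X=\{1<|x|<\frac{11}{10}\}$. The sum of squares is $2|x|^2+O(\de)$, and \eqref{test} gives (C1).

2. Let $F=G=\{1<|y|<1+\de\}$ and $X=B(0,\de)$. The sum is $2+O(\de)$, and \eqref{test} gives (C2).

3. Let $F=G=\{|y_1|<\de,\ |y'|<\de^{1/2}\}$ and $X=\{1<x_1<\frac{11}{10},\ |x'|<\de^{1/2}\}$. The sum is $2|x|^2+O(\de)$, and \eqref{test} gives (C3).

4. Let $F=X=B(0,\de^{1/2})$ and $G=\{|z_1-\frac32|<\de,\ |z'|<\de^{1/2}\}$. The sum is $(x_1-\frac32)^2+O(\de)$. So \eqref{test} gives
$$
\tfrac n2\al+\tfrac{n+1}2\be+\tfrac n2c\ge1 .
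$$
Together with its mirror image, this is (C4).

5. Let $n=2$, $F=B(0,\de^{1/2})$ and
\begin{gather*}
G=\{\tfrac32<|z|<\tfrac32+\de,\ z_1>0,\ |z_2|<\de^{1/4}\},\\
X=\{|x_1|<\de^{1/2},\ |x_2|<\de^{3/4}\}.
\end{gather*}
On $G$ we have $z_1=\frac32+O(\de^{1/2})$, so the sum is $\frac94-3x_1+O(\de)$. Since $|F|\approx\de$ and $|G|\approx|X|\approx\de^{5/4}$, we get $\al+\frac54\be+\frac54c\ge1$. Together with its mirror image, this is (C5).

(ii) If $\frac1p\ge\Sigma$, then $S>1$ and the conditions hold. Otherwise, test the sparse bound on $\chi_F,\chi_G,\chi_X$ from the five examples. In each of them $X$ has distance at least $\frac12$ from $G$, so only cubes of side $\gtrsim1$ contribute. By sparseness, only boundedly many cubes with side in $[2^k,2^{k+1})$ meet $X$. Hence
$$
\de^{-1}|F||G||X|\lesssim|F|^{1-\al}|G|^{1-\be}|X|^{1-c}\sum_{k\ge0}2^{kn(\frac1p-\Sigma)},
$$
and we obtain \eqref{test} again.

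(iii) Take $F=G=B(0,1)$ and $|x|$ large. Then $J$ can be centered at $2|x|^2$, with length $O(|x|)$. By \eqref{low},
\begin{equation}\label{tail}
\mm_\ga(\chi_F,\chi_G)(x)\gtrsim|x|^{\ga-2n+1}=|x|^{-n/p},
\end{equation}
which is not in $L^p$ at infinity.
\end{proof}

Finally, we record the Lorentz space bounds for $\mm$ on the critical line. For $n\ge3$ the positive part is due to Jeong and Lee \cite{JL}, who suggested that their critical estimates might be improved. On the open segment no improvement in the Lorentz scale is possible.

\begin{prop}\label{Lor}
Let $n\ge2$, $1<p_1,p_2<\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac{2n-1}n$ and $0<\nu_1,\nu_2,\nu\le\infty$. Then $\mm$ maps $L^{p_1,\nu_1}\times L^{p_2,\nu_2}$ to $L^{p,\nu}$ if and only if $\nu=\infty$ and $\frac1{\nu_1}+\frac1{\nu_2}\ge\frac1p$.
\end{prop}

\begin{proof}
Sufficiency is \eqref{janson}, and \eqref{tail} forces $\nu=\infty$. Let $B_1,\dots,B_N$ be balls of radii $2^{-1},\dots,2^{-N}$ whose centers are at least $10$ apart, and put
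$$
f=\sum_{k=1}^N2^{kn/p_1}\chi_{B_k},\qquad g=\sum_{k=1}^N2^{kn/p_2}\chi_{B_k}.
$$
Then $\|f\|_{L^{p_1,\nu_1}}\approx N^{1/\nu_1}$ and $\|g\|_{L^{p_2,\nu_2}}\approx N^{1/\nu_2}$. By \eqref{low}, as in Example 1, we have $\mm(f,g)\gtrsim1$ on $N$ disjoint annuli of measure $\approx1$. Hence $N^{1/p}\lesssim N^{1/\nu_1+1/\nu_2}$ for all $N$.
\end{proof}

\end{document}
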